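# Exactly isometric heat kernel embeddings

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $(M,g)$ be closed, or complete of bounded geometry. We prove that for every small $t>0$ there is a unique metric $g_t$ near $g$ whose heat kernel embedding at time $t$ induces exactly $g$. Wang and Zhu had achieved this up to an error $O(t^l)$. The result holds for every nonnegative Schwartz spectral weight, so every closed manifold is isometrically embedded by finitely many eigenfunctions of a nearby metric. We also determine the optimal target dimension, with its leading constant, for isometric embeddings that approximate the heat kernel embedding to a given order.

## 1. Introduction

Manifolds are connected, smooth and without boundary, and Laplacians are nonnegative. Let $\gamma$ be a metric on a closed $n$-manifold $M$, with eigenvalues $0=\lambda_0<\lambda_1\le\cdots$ and orthonormal eigenfunctions $\phi_j$. Its normalized heat kernel embedding is
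$$\Psi_{t,\gamma}=\sqrt2\,(4\pi)^{n/4}t^{(n+2)/4}\big(e^{-t\lambda_j/2}\phi_j\big)_{j\ge1}:M\to\ell^2 .$$

### Known results

Bérard, Besson and Gallot [BBG] proved that
$$\Psi_{t,g}^*\mathrm{can}=g+\tfrac t3\big(\tfrac12\mathrm{Scal}_g\,g-\mathrm{Ric}_g\big)+O(t^2).$$
Wang and Zhu [WZ, Theorem 1] proved the following.

1. For each $l\geq 1$ there are metrics $g_t^{(l)}=g+\sum_{1\le j<l}t^jh_j$ such that $\Psi_t^{(l)}:=\Psi_{t,g_t^{(l)}}$ induces $g+O(t^l)$.
2. Let $k\ge2$, $0<\alpha<1$, $k+\alpha<l+\frac12$ and $\rho>0$. For small $t$ and $q\ge t^{-n/2-\rho}$, there is an isometric embedding $I_t:M\to\mathbb R^q\subset\ell^2$ with
$$\|I_t-\Psi_t^{(l)}\|_{C^{k,\alpha}}=O\big(t^{\,l+(1-k-\alpha)/2}\big).\tag{1}$$

The map $I_t$ is obtained by adding a correction, found by Günther's iteration [G], to a truncation of $\Psi_t^{(l)}$.

To my knowledge this is still the best result of its kind. Su [Su] proved a conformal version with the same order of error and $q\ge t^{-n/2-1}$. Approximately isometric spectral embeddings are known for sharp spectral cutoffs [Z, Pot], for Schwartz weights [Ni], with geometric control of the dimension [Por], and on RCD spaces [AHPT]. Exactly isometric spectral maps have been studied for special metrics, such as isotropy irreducible ones [T, H]. The paper [ADLT] varies the metric in order to prescribe a single eigenfunction.

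### New results

Let $\mathcal S$ be the space of real Schwartz functions on $[0,\infty)$, with seminorms $|F|_m=\max_{j\le m}\sup(1+\lambda)^m|F^{(j)}(\lambda)|$. Put
$$c_F=(2\pi)^{-n}\int_{\mathbb R^n}F(|p|^2)\,p_1^2\,dp .$$
A *weight* is a function $F\in\mathcal S$ with $F\ge0$ and $c_F=1$. For a complete metric $\gamma$, use the integral kernel of $\sqrt F(t\Delta_\gamma)$ to define
$$\Psi^F_{t,\gamma}(x)=t^{(n+2)/4}\,\sqrt F(t\Delta_\gamma)(x,\cdot)\in L^2(M,\gamma).$$
If $M$ is closed, this map has coordinates $t^{(n+2)/4}\sqrt{F(t\lambda_j)}\,\phi_j$. The *heat weight* $2(4\pi)^{n/2}e^{-\lambda}$ gives $\Psi_{t,\gamma}$, apart from the constant coordinate $j=0$.

We say that $(M,g)$ has *bounded geometry* if it is complete, its injectivity radius is positive, and its curvature is bounded together with each covariant derivative. Closed manifolds have bounded geometry.

**Theorem A.** *Let $(M,g)$ have bounded geometry and let $F$ be a weight. There are $t_0,\delta,c>0$ such that, for $0<t\le t_0$, there is exactly one smooth metric $g_t$ with $\|g_t-g\|_{C^2}\le\delta$ and*
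$$(\Psi^F_{t,g_t})^*\mathrm{can}=g .$$
*The map $\Psi=\Psi^F_{t,g_t}$ and the metric $g_t$ have the following properties.*

1. *$\Psi$ is a smooth embedding, and $|\Psi(x)-\Psi(y)|\ge c\min\{d_g(x,y),\sqrt t\}$.*
2. *Every isometry of $g$ preserves $g_t$, so $\Psi$ is equivariant.*
3. *There are tensors $h_j$ such that $\|g_t-g-\sum_{1\le j<l}t^jh_j\|_{C^k}\le C_{k,l}\,t^l$ for all $k$ and $l$. For the heat weight they are the tensors of Wang and Zhu.*

Thus the error in part 1 of the Wang–Zhu theorem can be made zero, and no correction of the map is needed. Theorem A also covers noncompact manifolds, a case left open in [WZ]. Taking $F$ supported in $[1-\varepsilon,1]$ and $t=1/\lambda$ gives the following.

**Corollary.** *Let $(M,g)$ be closed and $0<\varepsilon<1$. For every large $\lambda$ there are a metric $\gamma=g+O(\lambda^{-1})$ and an equivariant isometric embedding of $(M,g)$ in a Euclidean space whose coordinates are eigenfunctions of $\Delta_\gamma$ with eigenvalues in $[(1-\varepsilon)\lambda,\lambda]$.*

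Next we sharpen part 2. Let $M$ be closed. Put $g_t^{(\infty)}=g_t$ for the heat weight, $\Psi_t^{(\infty)}=\Psi_{t,g_t}$, and $t^\infty=0$. Define
$$\|u\|_{k,t}=\sum_{j=0}^k t^{(j-1)/2}\sup_M|\nabla^ju|,\qquad \Lambda=4\pi^2t\Big(\frac{q}{\omega_n\operatorname{vol}(M,g)}\Big)^{2/n},$$
where $\omega_n$ is the volume of the unit ball in $\mathbb R^n$.

**Theorem B.** *Let $(M,g)$ be closed, $0<\varepsilon<1$ and $l\in\{1,2,\dots,\infty\}$. There are positive constants $t_0,c,C_k$ such that the following hold whenever $0<t\le t_0$ and $\Lambda\ge1$.*

1. *There is a smooth isometric embedding $I_{t,q}:M\to\mathbb R^q\subset\ell^2$ with*
$$\|I_{t,q}-\Psi_t^{(l)}\|_{k,t}\le C_k\big(t^l+e^{-(1-\varepsilon)\Lambda/2}\big)\quad\text{for all }k .$$
*It is congruent to the embedding of Theorem A for an explicit cutoff of the heat weight.*
2. *Every map $I:M\to\ell^2$ with image in a $q$-dimensional affine subspace satisfies*
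$$\|I-\Psi_t^{(l)}\|_{0,t}\ge c\,e^{-(1+\varepsilon)\Lambda/2}.$$

So canonical isometric embeddings exist already for $q\asymp t^{-n/2}$. For finite $l$, the threshold dimension for accuracy $O(t^l)$ in the norms $\|\cdot\|_{k,t}$ is
$$q\sim\frac{\omega_n\operatorname{vol}(M,g)}{(2\pi)^n}\Big(\frac{2l\log(1/t)}{t}\Big)^{n/2}.$$
By interpolation, $\|u\|_{C^{k,\alpha}}\le Ct^{(1-k-\alpha)/2}\|u\|_{k+1,t}$. Hence (1) holds for all $k$ simultaneously with $q=O\big((t^{-1}\log\frac1t)^{n/2}\big)$. By part 2 of Theorem B, this order of $q$ is necessary for (1) in the range considered by Wang and Zhu.

### Method

We invert the map $\gamma\mapsto(\Psi^F_{t,\gamma})^*\mathrm{can}$. Although it is built from a smoothing operator, modulo diffeomorphisms it gains exactly two derivatives. In Section 2 we find Banach spaces that express this. They combine the gauge term of DeTurck [D] with the cancellation in the Gauss equation, which also underlies [G]. In Section 3 we compute the linearization on $\mathbb R^n$ and show that it is invertible at every frequency, because $F\geq0$. Section 4 transfers this to $M$, and Sections 5 and 6 prove the theorems.

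## 2. The nonlinear map

### Function spaces

A *background* is either $(M,b)$ with $b=g/t$ and $t\le1$ small, or $\mathbb R^n$ with its Euclidean metric $b_0$. Backgrounds have uniformly bounded geometry, and all constants in this section are independent of the background. Fix $\alpha\in(0,1)$. Unless $g$ is indicated, Hölder norms are suprema of the usual norms over all $b$-normal coordinate balls of radius 1.

Consider pairs $w=(A,\rho)$, where $A^{ij}$ is a symmetric contravariant tensor density and $\rho$ is a density. When both are positive, put
$$L_w=-\rho^{-1}\partial_i(A^{ij}\partial_j\,\cdot\,),\qquad \kappa(w)=\log\det A-(n-2)\log\rho .$$
A metric $\gamma$ gives the pair $w(\gamma)=(\sqrt{\det\gamma}\,\gamma^{ij},\sqrt{\det\gamma})$, and $L_{w(\gamma)}=\Delta_\gamma$. Conversely, if we set $\gamma^{ij}=A^{ij}/\rho$, then $\kappa(w)=\log(\rho^2/\det\gamma)$. So $\kappa(w)$ is a scalar function, and it vanishes exactly when $w$ comes from a metric.

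Let $X$ be the Banach space of pairs, and $Y$ the Banach space of symmetric covariant 2-tensors, with norms
$$\|w\|_X=\|A\|_{C^\alpha}+\|\partial_iA^{ij}\|_{C^\alpha}+\|\rho\|_{C^\alpha},\qquad \|T\|_Y=\|T\|_{C^{1,\alpha}}+\|\mathcal RT\|_{C^\alpha}.$$
Here derivatives are distributional, and
$$(\mathcal RT)_{ijkl}=\partial_i\partial_kT_{jl}+\partial_j\partial_lT_{ik}-\partial_i\partial_lT_{jk}-\partial_j\partial_kT_{il}$$
is, up to a constant, the principal part of the linearized curvature tensor.

Under coordinate changes, $\partial_iA^{ij}$ and $\mathcal RT$ transform tensorially up to terms linear in $A$ and in $(T,\partial T)$ respectively. Commutators with multiplication by a smooth function are also of this form. Therefore cutoffs and diffeomorphisms act boundedly on $X$ and $Y$, with bounds depending on finitely many derivatives.

In $b$-normal coordinates, $T/t$ has matrix $T_{ij}(\sqrt t\,x)$, where $T_{ij}$ is the matrix of $T$ in $g$-normal coordinates. Hence, for $\gamma$ near $g$ in $C^2(g)$,
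$$\|w(\gamma/t)-w(b)\|_X\le C\|\gamma-g\|_{C^2(g)},\qquad \|T/t\|_Y\le C\|T\|_{C^3(g)}.\tag{2}$$

### Smooth dependence on the coefficients

Let $H$ be the Hilbert space of square integrable half-densities. For a bounded, rapidly decreasing function $F$, let $K^F_w(x,y)$ be the kernel of $F(L_w)$ with respect to $\rho$. Put
$$\psi^F_w(x)=\rho^{1/2}K^F_w(x,\cdot)\in H,\qquad G^F(w)_{ij}=\partial_{x_i}\partial_{y_j}K^F_w\big|_{x=y}.$$

**Lemma 1.** *There is $\delta_0>0$ such that, on the ball $\mathcal B=\{\|w-w(b)\|_X<\delta_0\}$, the operator $L_w$ with domain $W^{2,2}$ is self-adjoint and nonnegative on $L^2(\rho)$, and the following hold.*

*(a) For $F\in\mathcal S$, the maps $G^F:\mathcal B\to Y$ and $K^F:\mathcal B\to L^\infty(M\times M)$ are smooth and depend linearly on $F$. Their derivatives of order $k\ge0$ are bounded by $C_k|F|_{m_k}$, for some increasing sequence $m_k$.*

*(b) For a weight $F$, the map $\psi_w^{\sqrt F}$ is bounded in $C^{2,\alpha}(M;H)$ and induces the metric $G^F(w)$. It is smooth if $w$ is smooth.*

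*(c) Let $w,w'$ range over a subset of $\mathcal B$ that is bounded in every $C^j$. For every $k$ there are $m,C$ such that, for $f\in\mathcal S$,*
$$\|\psi^f_w\|_{C^k}\le C|f|_m,\qquad\|\psi^f_w-\psi^f_{w'}\|_{C^k}\le C|f|_m\|w-w'\|_{C^m}.$$

*Proof.* By standard elliptic theory in bounded geometry, $1+\Delta_b$ is an isomorphism $W^{2,p}\to L^p$ for $1<p<\infty$, and an isomorphism $C^{2,\alpha}\to C^\alpha$. The bounds on the inverse are uniform in $b$, because the resolvent is a contraction on every $L^p$, including $L^\infty$, and the interior estimates are uniform.

Choose $2=p_1\le\dots\le p_{N-1}<\infty$ with $1/p_i-1/p_{i+1}\le1/n$ and $p_{N-1}>n$. Then $W^{2,p_i}\subset L^{p_{i+1}}$ and $W^{2,p_{N-1}}\subset C^\alpha$. The coefficients of
$$L_w=-\rho^{-1}\big(A^{ij}\partial_i\partial_j+(\partial_iA^{ij})\partial_j\big)$$
lie in $C^\alpha$ and depend analytically on $w\in X$. For small $\delta_0$, a single Neumann series therefore defines $R_w=(1+L_w)^{-1}$ on each $L^{p_i}$ and on $C^\alpha$. The operator $L_w$ is symmetric and nonnegative on $L^2(\rho)$, and $1+L_w$ is onto, so $L_w$ is self-adjoint. Moreover,
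$$U_w=R_w^N\rho^{-1/2}:H\to C^{2,\alpha},\qquad \widehat R_w=\rho^{1/2}R_w\rho^{-1/2}:H\to H$$
depend smoothly on $w$ in operator norm, with uniformly bounded derivatives of each order. The operator $\widehat R_w$ is self-adjoint, with spectrum in $[0,1]$.

Write $(U_w\zeta)(x)=\langle u_w(x),\zeta\rangle$. Taking suprema over $|\zeta|\le1$ in Taylor's formula identifies bounded operators $H\to C^{2,\alpha}$ with elements of $C^{2,\alpha}(M;H)$, with equivalent norms. Thus $u_w\in C^{2,\alpha}(M;H)$ is smooth in $w$, with uniform bounds.

For $F\in\mathcal S$, the function $\varphi(s)=s^{-2N}F(s^{-1}-1)$ is smooth on $[0,1]$. Extend it to $C_c^\infty(\mathbb R)$ by a fixed continuous linear extension operator. For bounded self-adjoint $S$,
$$\varphi(S)=\frac1{2\pi}\int\widehat\varphi(\tau)e^{i\tau S}d\tau .$$
By Duhamel's formula, the $k$th derivative of $S\mapsto e^{i\tau S}$ in self-adjoint directions has norm at most $|\tau|^k$. Hence $S_w=\varphi(\widehat R_w)$ is smooth in $w$, with derivatives bounded by $C_k|F|_{m_k}$. From $F(L_w)=R_w^N\varphi(R_w)R_w^N$ we get
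$$K^F_w(x,y)=\langle S_wu_w(x),u_w(y)\rangle,\qquad G^F(w)_{ij}=\langle S_w\partial_iu_w,\partial_ju_w\rangle .$$

Now let $T_{ij}=\langle S\partial_iu,\partial_ju\rangle$ with $S$ self-adjoint. The third derivatives of $u$ cancel in $\mathcal RT$, which leaves
$$(\mathcal RT)_{ijkl}=2\langle S\partial_j\partial_ku,\partial_i\partial_lu\rangle-2\langle S\partial_i\partial_ku,\partial_j\partial_lu\rangle .$$
By mollification, this identity holds for $u\in C^2$. So $(S,u)\mapsto T$ is a continuous cubic polynomial map into $Y$ when $u$ has the $C^{2,\alpha}$ norm. This proves (a).

For bounded, rapidly decreasing $f$ we have $\psi^f_w=\varphi_1(\widehat R_w)u_w$, where $\varphi_1(s)=s^{-N}f(s^{-1}-1)$ is bounded. Taking $f=\sqrt F$ gives the first assertion of (b). For smooth $w$ we may increase $N$, and Schauder estimates then give $U_w:H\to C^{k,\alpha}_{\rm loc}$ for any prescribed $k$. This proves smoothness. In the setting of (c), these estimates are uniform on $M$. Together with $R_w-R_{w'}=R_w(L_{w'}-L_w)R_{w'}$ and the above bounds for the functional calculus, they give (c). ∎

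Since $\Delta_{\gamma/t}=t\Delta_\gamma$, the identification $L^2(M,\gamma)\cong H$ gives $\Psi^F_{t,\gamma}=\sqrt t\,\psi^{\sqrt F}_{w(\gamma/t)}$. The equation of Theorem A is therefore
$$\mathcal N(w)=(b,0),\qquad\text{where }\ \mathcal N=\mathcal N^F=(G^F,\kappa):\mathcal B\to Z:=Y\times C^\alpha.\tag{3}$$
The map $\mathcal N$ is defined intrinsically, so it commutes with pullback by diffeomorphisms.

### Locality

Say that $F\in\mathcal S$ has *range* $r$ if the Fourier transform of $\tau\mapsto F(\tau^2)$ is supported in $[-r/3,r/3]$. The next lemma is the finite propagation argument of [CGT].

**Lemma 2.** *(a) If $F$ has range $r$, then $K^F_w(x,\cdot)$ is supported in $B(x,r)$. Both it and $G^F(w)(x)$ are determined by the restriction of $w$ to $B(x,r)$, regardless of the ambient manifold.*

*(b) Every $F\in\mathcal S$ is a sum $\sum_{j\ge0}F_j$, where $F_j\in\mathcal S$ has range $2^j$ and $|F_j|_m\le C_{m,l}2^{-jl}$ for all $m,l$. The constants are uniform on bounded subsets of $\mathcal S$.*

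*Proof.* (a) The operator $F(L_w)$ is a superposition of the operators $\cos(s\sqrt{L_w})$ with $|s|\le r/3$. For small $\delta_0$, the energy inequality shows that waves for $L_w$ travel at $b$-speed at most 2. A wave with initial data supported near $x$ thus stays inside $B(x,r)$ for these times. By uniqueness, it depends only on the coefficients there. Now use the symmetry of the kernel.

(b) Decompose the Fourier transform of $F(\tau^2)$ by an even dyadic partition of unity. Then use Whitney's theorem on even functions, by which $F\mapsto F(\tau^2)$ is an isomorphism from $\mathcal S$ onto the even Schwartz functions. ∎

A linear operator has *range* $r$ if it enlarges supports by at most $r$. Call it *quasi-local* if it is an operator norm limit of operators of finite range. Sums and compositions of quasi-local operators are quasi-local. By Lemmas 1 and 2, $D\mathcal N(w)$ is quasi-local.

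## 3. The linearization on Euclidean space

Let $w_0=w(b_0)$. The Fourier transform gives $G^F(w_0)=c_Fb_0$.

**Proposition 3.** *For every weight $F$, the operator $\mathcal L_0=D\mathcal N(w_0):X\to Z$ is invertible, and its inverse is quasi-local.*

We use the following standard fact [St, Ch. VI]. Let $S^{d}$ be the class of smooth symbols $a(\xi)$ with $|\partial^\beta a|\le C_\beta(1+|\xi|)^{d-|\beta|}$. A Fourier multiplier in $S^{-k}$, for an integer $k\geq0$, maps $C^\alpha$ to $C^{k,\alpha}$. Its kernel agrees with a Schwartz function outside a neighbourhood of the origin. Truncating the kernel shows that the multiplier is quasi-local.

*Proof.* **Step 1: reduction to variations of the metric.** We have $D\kappa(w_0)(a,\nu)=\operatorname{tr}a-(n-2)\nu$. This operator has a quasi-local right inverse $Q_0:C^\alpha\to X$. For $n\ne2$, take $Q_0f=(0,-f/(n-2))$. For $n=2$, take $\nu=0$ and obtain $a$ from $f$ by the multiplier
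$$\frac{\frac12b_0+|\xi|^2b_0-\xi\otimes\xi}{1+|\xi|^2}.$$
This symbol has trace 1, and both it and its contraction with $\xi$ lie in $S^0$.

The kernel of $D\kappa(w_0)$ consists of the variations of $w(\gamma)$ at $b_0$, namely
$$a=\tfrac12(\operatorname{tr}h)b_0-h,\qquad\nu=\tfrac12\operatorname{tr}h,\tag{4}$$
where $h=\nu b_0-a$. It is thereby identified with
$$X_0=\{h\in C^\alpha:\beta h\in C^\alpha\},\qquad \beta h=\operatorname{div}h-\tfrac12d\operatorname{tr}h.$$
It suffices to show that $DG^F(w_0):X_0\to Y$ has a quasi-local inverse $Q'$. Indeed, then
$$\mathcal L_0^{-1}(T,f)=Q_0f+Q'\big(T-DG^F(w_0)Q_0f\big).$$

**Step 2: the linearization is a multiplier.** Write $F[\lambda,\lambda']=\int_0^1F'(s\lambda+(1-s)\lambda')\,ds$ for the divided difference. For $(a,\nu)\in C_c^\infty$, the variation of $K^F$ is
$$(2\pi)^{-2n}\iint e^{i(p\cdot x-p'\cdot y)}\Big(F[|p|^2,|p'|^2]\,\widehat a^{kl}(p-p')p_kp'_l-(\lambda F)[|p|^2,|p'|^2]\,\widehat\nu(p-p')\Big)dp\,dp'.$$

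To prove this, note that $K^F_w$ is the kernel of $F(L_w)\rho^{-1}$ with respect to Lebesgue measure, and that the variation of $L_w$ is $-\partial_ka^{kl}\partial_l-\nu\Delta$. For $F=e^{-\tau\lambda}$ with $\tau>0$, the formula follows from Duhamel's formula and the identity $\lambda'F[\lambda,\lambda']+F(\lambda)=(\lambda F)[\lambda,\lambda']$. These exponentials span a dense subspace of $\mathcal S$, because the Laplace transform is injective on tempered distributions supported in $[0,\infty)$. Both sides are linear and continuous in $F$, so the formula holds for all $F\in\mathcal S$.

Apply $\partial_{x_i}\partial_{y_j}$ and set $x=y$. Substitute
$$\xi=p-p',\qquad p=\eta+(1-s)\xi,\qquad p'=\eta-s\xi,\qquad z=|\xi|^2,\qquad v=s(1-s)z .$$
Then $s|p|^2+(1-s)|p'|^2=|\eta|^2+v$. Write $\langle\cdot\rangle=(2\pi)^{-n}\int\cdot\,d\eta$, and evaluate $F$ and $F'$ at $|\eta|^2+v$. On $h\in C_c^\infty$, the operator $DG^F(w_0)$ is the multiplier
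$$\sigma(\xi)h=\int_0^1\langle P\,p\otimes p'\rangle\,ds,\qquad P=F'\,a(p,p')-\big(F+(|\eta|^2+v)F'\big)\nu,\tag{5}$$
with $(a,\nu)$ given by (4).

**Step 3: computation of the symbol.** Put
$$\Phi(v)=\langle F\eta_1^2\rangle,\qquad\theta(z)=\int_0^1\Phi(s(1-s)z)\,ds,\qquad\mu=\theta-(n-1)z\theta' .$$
Then $\Phi\in\mathcal S$ and $\Phi(0)=\theta(0)=1$. Integration by parts in $\eta$ gives
$$\langle F\rangle=-2\Phi',\qquad\langle F'\rangle=-2\Phi'',\qquad\langle F'\eta_i\eta_j\rangle=\Phi'\delta_{ij},$$
$$\langle F'\eta_i\eta_j\eta_k\eta_l\rangle=-\tfrac12\Phi\,(\delta_{ij}\delta_{kl}+\delta_{ik}\delta_{jl}+\delta_{il}\delta_{jk}).$$
For $\xi\neq0$, symmetric matrices are spanned by the following three types.

*Type 1: $h=\xi\otimes V+V\otimes\xi$.* Differentiating $G^F(w(\phi^*b_0))=\phi^*b_0$ along compactly supported flows gives $\sigma h=h$.

*Type 2: $h\xi=0$ and $\operatorname{tr}h=0$.* Here $P=-F'h(\eta,\eta)$. So $\langle P\rangle=0$, $\langle P\eta\rangle=0$ and $\langle P\,\eta\otimes\eta\rangle=\Phi h$. Hence $\sigma h=\theta h$.

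*Type 3: $h=b_0$.* Here $a=(\frac n2-1)b_0$, $\nu=\frac n2$ and $p\cdot p'=|\eta|^2+(1-2s)\eta\cdot\xi-v$. Thus
$$P=-F'|\eta|^2-(n-1)vF'-\tfrac n2F+(\tfrac n2-1)(1-2s)F'\,\eta\cdot\xi ,$$
and
$$\langle P\rangle=2(n-1)v\Phi'',\qquad\langle P\eta\rangle=(\tfrac n2-1)(1-2s)\Phi'\xi,\qquad\langle P\,\eta\otimes\eta\rangle=\big(\Phi-(n-1)v\Phi'\big)b_0 .$$
Inserting these in (5) gives
$$\sigma b_0=\mu b_0+\int_0^1\Big((\tfrac n2-1)(1-2s)^2\Phi'-2(n-1)s(1-s)v\Phi''\Big)ds\;\xi\otimes\xi .$$
Integration by parts in $s$ gives $z\int_0^1(1-2s)^2\Phi'\,ds=2(\theta-1)$. Therefore
$$\sigma b_0=\mu b_0+\Big((n-2)\frac{\theta-1}z-2(n-1)z\theta''\Big)\xi\otimes\xi .$$

To combine the three cases, define
$$\mathsf rh=zh-\xi\otimes h\xi-h\xi\otimes\xi+(\operatorname{tr}h)\,\xi\otimes\xi,\qquad J=\tfrac12\theta'b_0+\theta''\,\xi\otimes\xi .$$
The map $\mathsf r$ vanishes on type 1 and is multiplication by $z$ on type 2, while $\mathsf rb_0=zb_0+(n-2)\xi\otimes\xi$. Checking each type, we obtain
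$$\boxed{\ \sigma h=h+\frac{\theta-1}{z}\,\mathsf rh-J\operatorname{tr}(\mathsf rh).\ }\tag{6}$$

**Step 4: inversion.** We have $\mathsf r^2=z\mathsf r$ and $\operatorname{tr}(\mathsf rJ)=(n-1)z\theta'$. So $T=\sigma h$ implies $\operatorname{tr}(\mathsf rT)=\mu\operatorname{tr}(\mathsf rh)$.

Since $F\ge0$, we have $\Phi\ge0$ and $\Phi'=-\frac12\langle F\rangle\le0$. Also $\Phi\ge\frac12$ near $0$, and $\Phi$ is Schwartz. The definition of $\theta$ now gives
$$\mu(z)\ge\theta(z)\ge\frac c{1+z},\qquad|\theta^{(k)}(z)|\le \frac{C_k}{(1+z)^{k+1}}.\tag{7}$$
So $\sigma(\xi)$ is invertible for every $\xi$. Explicitly, $T=\sigma h$ is solved by
$$T_1=T+\mu^{-1}J\operatorname{tr}(\mathsf rT),\qquad h=T_1+\frac{1-\theta}{z\theta}\,\mathsf rT_1,\tag{8}$$
because $T_1=h+z^{-1}(\theta-1)\mathsf rh$ and hence $\mathsf rT_1=\theta\,\mathsf rh$.

By (7) and $\theta(0)=1$, we have $J\in S^{-4}$, $\mu^{-1}J\in S^{-2}$ and $(1-\theta)/(z\theta)\in S^0$. As a differential operator, $(\mathsf rT)_{jl}=-\sum_i(\mathcal RT)_{ijil}$. So $\mathsf r$ maps $Y$ to $C^\alpha$. It also satisfies $\beta\mathsf r=0$, since
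$$(\mathsf rh)\xi=\big(z\operatorname{tr}h-h(\xi,\xi)\big)\xi=\tfrac12\operatorname{tr}(\mathsf rh)\,\xi.$$

For $T\in Y$ it follows that $T_1-T\in C^{2,\alpha}\subset Y$. It follows next that $h\in C^\alpha$ and $\beta h=\beta T_1\in C^\alpha$. Thus (8) defines a bounded operator $Q':Y\to X_0$. Truncating the kernels of $\mu^{-1}J$ and of the scalar multiplier $(1-\theta)/(z\theta)$ preserves the identity $\beta h=\beta T_1$. Hence $Q'$ is quasi-local.

The multipliers (6) and (8) are continuous and mutually inverse on tempered distributions. It remains to check that $DG^F(w_0)$ agrees with (6) on all of $X_0$. For compactly supported $h$, mollify and apply Lemma 1 with a smaller Hölder exponent. For general $h$, multiply by cutoffs tending to 1. The products are bounded in $X_0$, so by quasi-locality their images under $DG^F(w_0)$ converge locally uniformly to the image of $h$. ∎

## 4. The linearization on $M$

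Let $b=g/t$. Write the Euclidean kernel as $K^F_{w_0}(x,y)=K_0(|x-y|)$.

**Proposition 4.** *As $t\to0$,*
$$\|\mathcal N(w(b))-(b,0)\|_Z\to0,\qquad\sup_{x,y}\big|K^F_{w(b)}(x,y)-K_0(d_b(x,y))\big|\to0 .$$
*For small $t$, the operator $\mathcal L=D\mathcal N(w(b))$ is invertible, and $\|\mathcal L^{-1}\|\le C$. All of this is uniform for $F$ in a compact set of weights.*

*Proof.* Let $\epsilon>0$ be small. Choose $r\ge1$, a function $\widetilde F\in\mathcal S$ of range $r$, and an operator $Q$ on $\mathbb R^n$ of range $r$, such that
$$|F-\widetilde F|_{m_2}\le\epsilon,\qquad\|Q-\mathcal L_0^{-1}\|\le\epsilon .$$
Since $\mathcal L_0^{-1}$ is norm continuous in $F$, one $r$ serves for a compact set of weights. Below, $C$ is independent of $\epsilon$, $r$ and $t$.

Take $t$ so small that, for every $p\in M$, normal coordinates exist on $B(p,20r)$ and $b$ is $\epsilon$-close to $b_0$ in $C^{10}$ there. For fields supported in $B(p,10r)$, the norms computed on $M$ and on $\mathbb R^n$ agree up to a factor $C$. By cutting off, we find a pair $w_p$ on $\mathbb R^n$ that equals $w(b)$ on $B(p,10r)$ and satisfies $\|w_p-w_0\|_X\le C\epsilon$.

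To compute $G^F(w(b))$ on $B(p,1)$, or $K^F_{w(b)}(p,\cdot)$, make four replacements in turn: $F$ by $\widetilde F$, then $w(b)$ by $w_p$, then $w_p$ by $w_0$, and finally $\widetilde F$ by $F$. The second changes nothing, by Lemma 2. Each of the others costs at most $C\epsilon$, by Lemma 1. This proves both limits.

Put $\widetilde{\mathcal L}=D\mathcal N^{\widetilde F}(w(b))$ and $\widetilde{\mathcal L}_p=D\mathcal N^{\widetilde F}(w_p)$. These operators have range $r$ and agree on fields supported in $B(p,7r)$. By Lemma 1,
$$\|\widetilde{\mathcal L}-\mathcal L\|+\|\widetilde{\mathcal L}_p-\mathcal L_0\|\le C\epsilon .$$

Let $p$ run through a maximal $r$-separated subset of $(M,b)$. Choose a partition of unity $\chi_p$ supported in $B(p,2r)$. Choose cutoffs $\widetilde\chi_p$ supported in $B(p,6r)$ and equal to 1 on $B(p,5r)$. All these functions can be chosen with derivative bounds independent of $r$. By comparing volumes, each unit ball meets at most $C$ of the balls $B(p,10r)$. Our norms are suprema of local norms, so the operators
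$$Q_1y=\sum_pQ(\chi_py),\qquad Q_2y=\sum_p\chi_pQ(\widetilde\chi_py)$$
from $Z$ to $X$ have norm at most $C$. Here each term is computed in the chart at $p$. The range conditions give
$$\widetilde{\mathcal L}Q_1y-y=\sum_p(\widetilde{\mathcal L}_pQ-1)(\chi_py),\qquad Q_2\widetilde{\mathcal L}v-v=\sum_p\chi_p(Q\widetilde{\mathcal L}_p-1)(\widetilde\chi_pv).$$
Hence $\|\mathcal LQ_1-1\|+\|Q_2\mathcal L-1\|\le C\epsilon$. Fix $\epsilon$ with $C\epsilon\le\frac12$. Then $\mathcal L$ has a right inverse and a left inverse, both uniformly bounded. ∎

## 5. Proof of Theorem A

### Existence and uniqueness

By Lemma 1 and Proposition 4, the inverse function theorem applies to $\mathcal N$ at $w(b)$, with constants independent of $t$. So there is a ball $\mathcal B_1\subset\mathcal B$ about $w(b)$, of fixed radius, on which
$$\|w-w'\|_X\le C\|\mathcal N(w)-\mathcal N(w')\|_Z.\tag{9}$$
The inverse map $\mathcal W$ is defined on a ball of fixed radius about $\mathcal N(w(b))$, and its derivatives of each order are uniformly bounded.

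For small $t$, put $w_t=\mathcal W(b,0)$. It solves (3), and $\|w_t-w(b)\|_X\to0$. Since $\kappa(w_t)=0$, we have $w_t=w(g_t/t)$ for a Hölder continuous metric $g_t$, and $g_t\to g$ uniformly. By (2) and (9), there is at most one smooth solution with $\|\gamma-g\|_{C^2(g)}\le\delta$, for a small $\delta$ independent of $t$.

### Regularity

We use a parameter argument in the spirit of Angenent [An]. Take $g$-normal coordinates of fixed radius about any point. Let $\phi_s(x)=x+\chi(x)s$, where $s\in\mathbb R^n$ is small and $\chi$ is a fixed cutoff equal to 1 near $0$. Extend $\phi_s$ by the identity.

In the coordinates rescaled for $b$, all derivatives of positive order of $\phi_s^{\pm1}$ are bounded independently of $t$. Together with (2), this gives
$$\|\phi_s^*w_t-w(b)\|_X\le C\|w_t-w(b)\|_X+C|s| .$$
So $\phi_s^*w_t\in\mathcal B_1$ for $t\le t_0$ and $|s|\le s_0$, where $s_0$ is independent of $t$. Naturality of $\mathcal N$ and (9) imply
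$$\phi_s^*w_t=\mathcal W(\phi_s^*b,0).$$

By (2), the map $s\mapsto\phi_s^*b\in Y$ is smooth, with derivatives bounded independently of $t$. The same is therefore true of $s\mapsto\phi_s^*w_t\in X$. Evaluate at $x=0$. The matrix of $\phi_s^*g_t$ there is the matrix of $g_t$ at the point $s$. Thus $g_t$ is smooth, and
$$\|g_t\|_{C^k(g)}\le C_k\qquad\text{for all $k$ and all }t\le t_0.\tag{10}$$

By interpolation, $g_t\to g$ in every $C^k(g)$. In particular $\|g_t-g\|_{C^2}\le\delta$ for small $t$. This proves existence and uniqueness, and assertion 2 follows from uniqueness. Everything so far is uniform for $F$ in a compact set of weights.

### The map is an embedding

By Lemma 1(b), $\psi=\psi^{\sqrt F}_{w_t}$ is a smooth isometric immersion of $(M,b)$ with $|\nabla^2\psi|\le C$. Let $d=d_b(x,y)$. Taylor's formula along a minimizing geodesic gives $|\psi(x)-\psi(y)|\ge d/2$ for $d\le d_0$, where $d_0>0$ is independent of $t$.

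By Lemma 1(a) and Proposition 4, uniformly in $x$ and $y$,
$$|\psi(x)-\psi(y)|^2=2\big(K_0(0)-K_0(d)\big)+o(1).$$
The function
$$K_0(0)-K_0(d)=(2\pi)^{-n}\int\big(1-\cos(p_1d)\big)F(|p|^2)\,dp$$
is continuous and positive for $d>0$, and it tends to $K_0(0)>0$ as $d\to\infty$. So it has a positive lower bound on $[d_0,\infty)$. Rescaling gives assertion 1.

### The asymptotic expansion

**Lemma 5.** *Let $\delta$ be small. Let $\gamma$ have bounded derivatives of each order, with $\|\gamma-g\|_{C^2(g)}\le\delta$. There are tensors $B_i(\gamma)$ with bounded derivatives of each order, with $B_0(\gamma)=\gamma$, such that for every $l$*
$$\Big\|G^F(w(\gamma/t))-t^{-1}\sum_{i<l}t^iB_i(\gamma)\Big\|_Y\le C_lt^l .$$
*For a polynomial family of such metrics over a compact interval, $C_l$ is uniform, and each $B_i$ is smooth in the parameter with values in every $C^k(g)$.*

*Proof.* Write $F=\sum F_j$ as in Lemma 2, and let $r=2^j$. Choose odd maps $\pi_r:\mathbb R^n\to B(0,3r)$ that equal the identity on $B(0,2r)$ and whose derivatives of positive order are bounded independently of $r$.

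Work in a $g$-normal chart of small fixed radius $5c$. For $|x|\le c$ and $|\tau|\le c/r$, let $\gamma^{x,\tau}$ be the metric on $\mathbb R^n$ whose matrix at $y$ is the matrix of $\gamma$ at $x+\tau\pi_r(y)$. If $c$ and $\delta$ are small, then $w(\gamma^{x,\tau})$ lies in the Euclidean ball $\mathcal B$. Put
$$\Gamma_j(x,\tau)=G^{F_j}(w(\gamma^{x,\tau}))(0).$$
This function has four properties.

- By Lemma 1, its derivatives of order $k$ in $x$, $\tau$ and the parameter are at most $C_k2^{jk}|F_j|_{m_k}$. This bound decreases faster than every power of $2^{-j}$.
- It is even in $\tau$, by naturality under $y\mapsto-y$.
- It satisfies $\Gamma_j(x,0)=c_{F_j}\gamma(x)$, because $\gamma^{x,0}$ is constant.
- If $2^j\sqrt t\le c$, then $\Gamma_j(x,\sqrt t)$ is the matrix of $t\,G^{F_j}(w(\gamma/t))$ at $x$. This follows from Lemma 2 and scaling.

Define $B_i(\gamma)(x)=\sum_j\partial_\tau^{2i}\Gamma_j(x,0)/(2i)!$. For the indices with $2^j\sqrt t\le c$, the Taylor remainders in $\tau$ sum to $O(t^l)$ in $C^3(g)$, and (2) applies. For the remaining indices, the Taylor polynomials sum to $O(t^m)$ in $C^3(g)$ for every $m$. By Lemma 1, the corresponding terms $G^{F_j}(w(\gamma/t))$ sum to $O(t^m)$ in $Y$. This proves the expansion in each chart, uniformly. The coefficients agree on overlaps by uniqueness of asymptotic expansions. ∎

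We now use the recursion of [WZ]. Suppose that $g_t^{(l)}=g+\sum_{1\le j<l}t^jh_j$ satisfies
$$\sum_{i\le l}t^iB_i(g_t^{(l)})=g+t^lE_l+O(t^{l+1})$$
for some tensor $E_l$. This holds for $l=1$. Setting $h_l=-E_l$ gives the same statement for $l+1$.

Lemma 5, (2) and (9) now give $\|w_t-w(g_t^{(l)}/t)\|_X\le Ct^l$. Hence $\|g_t-g_t^{(l)}\|_{C^0(g)}\le C_lt^l$ for every $l$. By (10) and interpolation,
$$\|g_t-g_t^{(2l)}\|_{C^k(g)}\le C\|g_t-g_t^{(2l)}\|_{C^0(g)}^{1/2}\,\|g_t-g_t^{(2l)}\|_{C^{2k}(g)}^{1/2}\le Ct^l .$$
Since $g_t^{(2l)}-g_t^{(l)}=O(t^l)$, assertion 3 follows. This completes the proof of Theorem A. ∎

## 6. Proof of Theorem B

The assumption $\Lambda\ge1$ means that $q\ge ct^{-n/2}$. All the metrics $\gamma$ used below tend to $g$ as $t\to0$, uniformly in $q$. Weyl's law for $g$ and the min–max principle therefore give
$$t\lambda_j(\gamma)=(1+o(1))\,\Lambda\,(j/q)^{2/n}\qquad(t\to0),\tag{11}$$
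uniformly in $q$ and in $j\ge q$.

### The construction

Fix a smooth function $\chi:[0,\infty)\to[0,1]$ that equals 1 on $[0,1-\varepsilon/2]$ and 0 on $[1-\varepsilon/4,\infty)$. Put
$$f_\infty(\lambda)=\sqrt2(4\pi)^{n/4}e^{-\lambda/2},\qquad f_\Lambda(\lambda)=a_\Lambda\,\chi(\lambda/\Lambda)f_\infty(\lambda),\qquad F_\Lambda=f_\Lambda^2,$$
where $a_\Lambda>0$ is chosen to make $F_\Lambda$ a weight. The weights $F_\Lambda$, for $1\le\Lambda\le\infty$, form a compact set, and
$$|f_\Lambda-f_\infty|_m+|F_\Lambda-F_\infty|_m\le C_me^{-(1-3\varepsilon/4)\Lambda/2}.$$

For small $t$, let $w_\Lambda$ be the solution of (3) with weight $F_\Lambda$. By (9) and Lemma 1,
$$\|w_\Lambda-w_\infty\|_X\le C\|G^{F_\infty-F_\Lambda}(w_\Lambda)\|_Y\le Ce^{-(1-3\varepsilon/4)\Lambda/2}.$$
Put $\mathcal E=t^l+e^{-(1-\varepsilon)\Lambda/2}$ and $w'=w(g_t^{(l)}/t)$. Interpolating with the uniform bounds (10), and using Theorem A(3), we get
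$$\|w_\Lambda-w'\|_{C^m}\le C_m\mathcal E\qquad\text{for every }m.$$

The component of $\psi^f_w$ in the zero eigenspace is the constant vector $f(0)\rho^{1/2}/\int_M\rho$. Subtract this component from each of the maps
$$\psi^{f_\Lambda}_{w_\Lambda},\qquad\psi^{f_\Lambda}_{w'},\qquad\psi^{f_\infty}_{w'},$$
and call the results $\psi_1,\psi_2,\psi_3$. The three constant vectors differ by $O(\mathcal E)$, since $\int_M\rho\ge1$ for small $t$. By Lemma 1(c),
$$\|\psi_1-\psi_2\|_{C^k}+\|\psi_2-\psi_3\|_{C^k}\le C_k\mathcal E.\tag{12}$$

Identify $H$ with $\mathbb R\oplus\ell^2$ using the eigenbasis of $g_t^{(l)}$, so that $\sqrt t\,\psi_3=\Psi_t^{(l)}$. By (11), $f_\Lambda(t\lambda_j)=0$ for $j>q$, for both metrics involved. So $\psi_2$ takes values in $\mathbb R^q$, and $\psi_1$ takes values in some $q$-dimensional subspace $E\subset H$.

Let $\Pi$ be the orthogonal projection onto $\mathbb R^q$. Take a polar decomposition $\Pi|_E=OS$, where $O:E\to\mathbb R^q$ is a linear isometry and $0\le S\le1$. Since $(1-S)^2\le1-S^2$, every $v\in E$ satisfies
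$$|Ov-\Pi v|^2\le|v|^2-|\Pi v|^2=|(1-\Pi)v|^2.$$
Hence $|Ov-v|\le2|(1-\Pi)v|$. Apply this to $\psi_1$ and its derivatives, and use $(1-\Pi)\psi_2=0$. With (12), this gives $\|O\psi_1-\psi_3\|_{C^k}\le C_k\mathcal E$.

Set $I_{t,q}=\sqrt t\,O\psi_1$. By Theorem A, it is a smooth isometric embedding of $(M,g)$. The embedding argument there is uniform in $\Lambda$, because $K_0$ depends continuously on $F$ in the supremum norm. Finally, $\|\sqrt t\,\psi\|_{k,t}$ is uniformly equivalent to the $C^k$ norm of $\psi$ with respect to $b$. This proves part 1.

### The lower bound

Let $\gamma=g_t^{(l)}$ and $\Psi=\Psi_t^{(l)}$. The coordinates of $\Psi$ have mean zero and are orthogonal in $L^2(M,\gamma)$. Their squared norms
$$\mu_j=2(4\pi)^{n/2}t^{1+n/2}e^{-t\lambda_j(\gamma)}$$
are nonincreasing in $j$.

Let $P$ be the orthogonal projection onto the direction space of the given affine subspace. Then $(1-P)I$ is a constant vector $v$. For the standard basis $\mathbf e_j$ of $\ell^2$, the numbers $|P\mathbf e_j|^2$ lie in $[0,1]$ and sum to $q$. Therefore
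$$\operatorname{vol}(M,\gamma)\sup|\Psi-I|^2\ \ge\int_M|(1-P)\Psi-v|^2\,d\mathrm{vol}_\gamma\ \ge\sum_j\mu_j\big(1-|P\mathbf e_j|^2\big)\ \ge\sum_{j>q}\mu_j .$$

By (11), for small $t$ we have $t\lambda_j\le(1+\varepsilon)\Lambda$ whenever $q<j\le q+\lceil\varepsilon q/3\rceil$. Since $q\ge ct^{-n/2}$, the last sum is at least $c\,t\,e^{-(1+\varepsilon)\Lambda}$. Dividing by $t$ and taking square roots proves part 2. ∎
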